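\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\bb}{\mathsf b}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Inhomogeneous paths and generalized Kostka polynomials\\
of arbitrary shape for symplectic and orthogonal groups}
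\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schilling and Warnaar represented the generalized Kostka polynomials of a
sequence of rectangles by inhomogeneous paths and by a charge statistic.
We give a path and charge representation for the corresponding polynomials of
the symplectic and orthogonal groups, with arbitrary shapes in place of
rectangles. It holds in every rank, for every Levi subgroup contained in
$GL_n$ and, more generally, for every root ideal of type A. For $Sp_{2n}$ all
dominant weights are allowed. For the spin groups the last coordinate of the
weight formed by the shapes has to be positive. The proof rests on a
transposition duality for the Catalan functions of skew-linked shapes.
\end{abstract}

\section{Introduction}

A Kostka polynomial is a $q$-analogue of a weight multiplicity of $GL_n$, given
by an alternating sum over the Weyl group. Lascoux and
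Sch\"utzenberger~\cite{LS} removed the signs by means of their charge statistic,
and Nakayashiki and Yamada~\cite{NY} recognized the charge as the energy of a
lattice path. Schilling and Warnaar~\cite[theorem 5.1 and corollary 5.2]{SW}
extended both descriptions to paths whose steps are rectangular tableaux.

By a theorem of Shimozono~\cite{Sh}, their polynomials are special cases of the
parabolic $q$-analogues studied in~\cite{Br,ShW}. These exist for any reductive
group $G$. Suppose that $G$ is classical of rank $n$, and cut a dominant weight
$\mu$ into consecutive shapes of heights $n_1,n_2,\dots$. The generalized Kostka
polynomial is then a $q$-analogue of the multiplicity of the corresponding
representation of $GL_{n_1}\times GL_{n_2}\times\cdots$ in the irreducible
$G$-module of highest weight $\la$. The setting of~\cite{SW} is that of
$G=GL_n$ and rectangular shapes.

The two restrictions have so far been relaxed separately. For $GL_n$, Blasiak,
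Morse and Pun~\cite{BMP} found a charge formula for all dominant $\mu$ and all
root ideals, and Kato~\cite{Kato} proved the associated vanishing theorem. For
the other classical groups, Lecouvey, Okado and Shimozono~\cite{LOS} treated
rectangles in the stable range, where only the symmetric group contributes to
the alternating sum. Outside this range, path formulas were obtained for shapes
with a single row by Choi, Kim and Lee~\cite{CKL}, in type C and for spin
weights in type B, and by Gerber, Ion, Lecouvey and Lenart~\cite{GILL}, in all
classical types but partly with unequal parameters.

Here we remove both restrictions at once, with no stability assumption.
Our main result is a formula
\begin{equation*}
K^\Psi_{\la\mu}(q)=\sum_{(T,P)}q^{\ch(T)+\ch(P)},
\end{equation*}
where $T$ is an inhomogeneous path of type A, and $P$ is a path of symplectic
or orthogonal type whose step sizes are the columns of the weight of $T$. Both
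charges are computed by the same recursion. The formula covers all dominant
weights $\mu$ of $Sp_{2n}$, and all dominant weights with $\mu_n>0$ of
$Spin_{2n+1}$ and $Spin_{2n}$. There is no condition on $\la$. The polynomials
$K_{\la\mu}(q)$ of~\cite{SW} and $K^\Psi_{\la\mu}(q)$ of~\cite{BMP} are the case
$|\la|=|\mu|$ of the symplectic family. We do not treat orthogonal weights with
$\mu_n\le0$, nor Levi subgroups with a symplectic or orthogonal factor.

Section~\ref{sec_review} fixes notation and states the results that we borrow.
Paths and their statistics are introduced in section~\ref{sec_paths}, and the
formula is stated in section~\ref{sec_main} (thm~\ref{thm_main}).
In section~\ref{sec_dual} we prove the duality (thm~\ref{thm_dual}) and derive
from it a formula for affine Demazure characters of any level
(cor~\ref{cor_dem}). The proof of the main theorem is completed in
section~\ref{sec_proof}, and section~\ref{sec_dis} describes the cases that it
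leaves out.

\section{Kostka polynomials, Catalan functions and Demazure crystals}
\label{sec_review}

We write $\nu^\top$ for the transpose of a partition $\nu$, and $[S]$ for the
truth value, $1$ or $0$, of a statement $S$. On symmetric functions,
$\langle\ ,\ \rangle$ is the Hall scalar product and $\omega$ is the involution
$s_\nu\mapsto s_{\nu^\top}$. Unless another order is specified, the constant
term $\CT$ in variables $z_1,z_2,\dots$ is the mean over circles
$1\gg|z_1|\gg|z_2|\gg\cdots$. All other variables, including $q$, are then
taken generic of modulus one.

\subsection{Generalized Kostka polynomials}

Let $G$ be $Sp_{2n}$, $Spin_{2n+1}$ or $Spin_{2n}$, where $n\ge2$. Put $m=1$ for
$Spin_{2n+1}$ and $m=0$ otherwise. The set $R^+$ of positive roots consists of
the $\epsilon_i\pm\epsilon_j$ with $i<j$, together with the $2\epsilon_i$ for
$Sp_{2n}$ and the $\epsilon_i$ for $Spin_{2n+1}$. The irreducible character of
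highest weight $\la$ is $\chi_\la$, and that of its dual is
$\overline{\chi_\la}$.

A \emph{root ideal} of size $n$ is a set $\Psi$ of pairs $1\le i<j\le n$ which
is closed under decreasing $i$ and increasing $j$. Let $R_\Psi$ be obtained from
$R^+$ by deleting the roots $\epsilon_i-\epsilon_j$ with $(i,j)\notin\Psi$.
For dominant weights $\la$ and $\mu$, the generalized Kostka
polynomial~\cite{Br,Pan} is
\begin{equation}\label{K}
K^\Psi_{\la\mu}(q)=\CT\Biggl(e^\mu\,\overline{\chi_\la}\,
\frac{\prod_{\alpha\in R^+}(1-e^\alpha)}
{\prod_{\alpha\in R_\Psi}(1-qe^\alpha)}\Biggr),
\qquad z_i=e^{\epsilon_{n+1-i}}.
\end{equation}
It vanishes unless $\la-\mu$ is in the root lattice. The parabolic polynomials
of the introduction arise when $\Psi$ consists of the pairs lying in different
blocks.

Expanding $\overline{\chi_\la}$ by Weyl's formula turns~\eqref{K} into an
alternating sum. If $G=Sp_{2n}$ and $|\la|=|\mu|$, only permutations and the
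roots $\epsilon_i-\epsilon_j$ contribute, and one obtains the polynomial of
$GL_n$.

\subsection{Catalan functions}

For $\gamma\in\mathbb Z_{\ge0}^n$, the Catalan function $H(\Psi;\gamma;q)$ is the
symmetric function such that
\begin{equation}\label{H}
\langle H(\Psi;\gamma;q),f\rangle=\CT\bigl(z^{-\gamma}\Delta_\Psi(z;q)f(z)\bigr),
\qquad
\Delta_\Psi(z;q)=\frac{\prod_{i<j}(1-z_j/z_i)}{\prod_{(i,j)\in\Psi}(1-qz_j/z_i)},
\end{equation}
for all symmetric functions $f$. For a partition $\gamma$ it equals
$s_\gamma+O(q)$. It does not change if we append zeros to $\gamma$ and extend
$\Psi$ in any way, since the new variables may be set to zero one after another.
We denote by $\Psi_h$ the ideal of all pairs with $j-i\ge h$.

Let $\pi_if=(f-e^{-\alpha_i}s_if)/(1-e^{-\alpha_i})$ be the Demazure operator of
a simple root $\alpha_i$. For a word $v=(i_1,\dots,i_k)$ put
$\pi_v=\pi_{i_1}\cdots\pi_{i_k}$. In type A, with variables $y_1,\dots,y_\ell$,
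let $\mathsf w_0$ be a reduced word of the longest permutation, and set
\begin{equation}\label{TA}
\mathsf u(d)=(\ell-1,\ell-2,\dots,d),\qquad
\tau_cf=y_1^c\,f(y_2,\dots,y_\ell,qy_1).
\end{equation}
The rotation theorem~\cite[theorem 2.3]{BMP} states that, for $\ell\ge n$,
\begin{equation}\label{rot}
H(\Psi;\gamma;q)(y_1,\dots,y_\ell)=
\pi_{\mathsf w_0}\tau_{\gamma_1}\pi_{\mathsf u(d_1)}\tau_{\gamma_2}\cdots
\pi_{\mathsf u(d_{n-1})}\tau_{\gamma_n}(1),
\end{equation}
where $d_i=d_i(\Psi)$ is the number of $j$ with $i\le j\le n$ and
$(i,j)\notin\Psi$. It is given there for $\ell=n$. For larger $\ell$, append zeros
to $\gamma$ and add to $\Psi$ all pairs with $j>n$.

\subsection{Demazure crystals}

We use Kashiwara's convention for tensor products. Let $B(\La)$ be a highest
weight crystal of an affine Lie algebra, with highest weight element $u_\La$.
For a subset $S$ of a crystal put
$\F_iS=\{f_i^kb: b\in S,\ k\ge0\}\setminus\{0\}$, and define $\F_v$ in the same
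way as $\pi_v$. The sets $\F_v\{u_\La\}$ are the Demazure crystals. A subset of a
direct sum of highest weight crystals is called \emph{excellent} if its
intersection with each connected component is empty or a Demazure crystal.
An excellent set $S$ has the following properties.
\begin{itemize}
\item[(D1)] $\F_iS$ is excellent. An $i$-string that meets $S$ either lies in $S$
or meets it only in its highest element. Hence passing from $S$ to $\F_iS$ applies
$\pi_i$ to the character~\cite{Kas}.
\item[(D2)] $u_\La\otimes S$ is excellent for every dominant
$\La$~\cite{Jos,LLM}.
\end{itemize}

Consider a Demazure crystal of type $A^{(1)}_{\ell-1}$ and level $h$ which is
closed under $f_1,\dots,f_{\ell-1}$. Its module is generated over the current
algebra by an extremal vector of dominant classical weight $\nu$. Up to a shift
of the grading it depends only on $h$ and $\nu$; see for example~\cite{FL}.
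With $q=e^{-\delta}$, its character is thus a power of $q$ times a polynomial
\begin{equation}\label{Dnu}
D_{h,\nu}=s_\nu+O(q^{-1})
\end{equation}
determined by $h$ and $\nu$.

\section{Inhomogeneous paths and charge}
\label{sec_paths}

\subsection{Paths}

We work in three settings, called A, C and O. Each has an affine algebra and,
for every $c\ge1$, a perfect crystal $B^c$ of level $c$ whose elements are
one-row tableaux~\cite{KMN2}. In C and O we fix an integer $M\ge6$, which is even
in C, and put $g=\lfloor M/2\rfloor$.
\begin{itemize}
\item[A.] The algebra is $A^{(1)}_{\ell-1}$ with $\ell\ge3$, and $B^c$ consists of
the rows of length $c$ over $1,\dots,\ell$. Put $\bb_c=1^c$. The map $\vs$ adds $1$
modulo $\ell$ to each letter and sorts the row. It acts on the Dynkin diagram by
$i\mapsto i+1$.
\item[C.] The algebra is $A^{(2)}_{2g-1}$, with classical part
$\mathfrak{sp}_M$, and $B^c$ consists of the rows of length $c$ over
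$1,\dots,g,\bar g,\dots,\bar1$. Put $\bb_c=1^c$. The map $\vs$ exchanges the
multiplicities of $1$ and $\bar1$, and it exchanges the nodes $0$ and $1$.
\item[O.] The algebra is $D^{(2)}_{g+1}$ for odd $M$. For even $M$ it is
$B^{(1)}_g$ with the numbering of the nodes reversed. In both cases node $0$ is
short, the classical part is $\mathfrak{so}_M$, and $B^c$ consists of the
$\mathfrak{so}_M$ rows of length at most $c$. Here $\bb_c$ is the empty row and
$\vs$ is the identity.
\end{itemize}
The classical part of $\alpha_0$ is $\epsilon_\ell-\epsilon_1$,
$-\epsilon_1-\epsilon_2$ and $-\epsilon_1$, respectively. In each setting
$\vs e_i=e_{\vs(i)}\vs$, and perfectness~\cite{KMN1} gives
\begin{equation}\label{perf}
B(c\La_0)\otimes B^c\cong B(c\La_{\vs(0)}),\qquad
u_{c\La_0}\otimes\bb_c\mapsto u_{c\La_{\vs(0)}}.
\end{equation}

Let $B^\circ$ be the trivial crystal, except in setting O with $m=1$. There it is
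the level one spin crystal, which has one element of each weight
$(\pm\frac12,\dots,\pm\frac12)$. Its character $\chi_\circ$ is accordingly $1$ or
$\prod_{a=1}^g(y_a^{1/2}+y_a^{-1/2})$.

Let $\mathbf c=(c_1\ge\dots\ge c_r\ge1)$. A \emph{path} of type $\mathbf c$ is an
element of
\begin{equation*}
B_{\mathbf c}=B^{c_1}\otimes\cdots\otimes B^{c_r}\otimes B^\circ .
\end{equation*}
Its classical weight is $\wt(P)$, and $\vs$ acts on it factor by factor. A path is
\emph{classically restricted} if $e_iP=0$ for all $i\ne0$. For $k\ge c_1$, or
$k\ge1$ if $r=0$, the crystal $B(k\La_0)\otimes B_{\mathbf c}$ is a direct sum of
highest weight crystals~\cite{KMN1}.

\subsection{Charge and defect}

The charge of a path is found by raising it until its first step is
$\bb_{c_1}$, deleting that step, applying $\vs^{-1}$, and starting again. In setting
O the same procedure defines a second statistic, the defect. The increments are
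\begin{center}
\begin{tabular}{c|ccc}
&A&C&O\\\hline
$\eta$&$-1$&$1$&$1/2$\\
$\delta_c(P)$&$\wt(P)_\ell$&$\wt(P)_1$&$(c+m)/2$
\end{tabular}
\end{center}
and, in setting O, the number $p_c\in\{0,1\}$ with $p_c\equiv c+m\pmod2$.

\begin{lemma}\label{lem_stat}
There is a unique function $\ch$ on paths, and in setting O a unique function
$\df$, such that:
\begin{itemize}
\item[(i)] both vanish on $B^\circ$;
\item[(ii)] for $c=c_1$ one has
$\ch(\bb_c\otimes\vs P')=\ch(P')+\delta_c(P')$ and
$\df(\bb_c\otimes P')=\df(P')+p_c$;
\item[(iii)] both are unchanged by $e_i$ for $i\ne0$, and if
$\varepsilon_0(P)>c_1$ then
\begin{equation*}
\ch(e_0P)=\ch(P)+\eta,\qquad \df(e_0P)=\df(P)+(-1)^{\varphi_0(P)}.
\end{equation*}
\end{itemize}
\end{lemma}
In settings A and C we put $\df=0$.

\begin{proof}
We use induction on $r$, and write $u=u_{c\La_0}$. The operators in (iii) are
precisely the $e_i$ acting on $u\otimes P$. Moreover
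$\varphi_0(u\otimes P)=\varphi_0(P)$ when $\varepsilon_0(P)\ge c$. Let $X$ be the
set of elements $u\otimes\bb_c\otimes\vs P'$. By~\eqref{perf}, $X$ contains all
highest weight elements, and $e_{\vs(i)}$ acts on $X$ as $e_i$ acts on
$u\otimes P'$. This gives uniqueness.

Define the two functions on $X$ by (ii). Then (iii) holds on $X$. In setting O
this is immediate. In A and C, applying $e_0$ to $P'$ changes $\delta_c(P')$ by
$-\eta$, which cancels the change of $\ch(P')$. Applying $e_{\vs^{-1}(0)}$ changes
$\delta_c(P')$ by $\eta$, and the other $e_i$ do not change it.

It remains to construct functions obeying (iii) on a highest weight crystal
$B(\La)$. After adding a constant on each component, they will agree with those on
$X$. For $\ch$, note that the number of operators $e_0$ needed to reach $u_\La$
depends only on the affine weight.

For $\df$ we use Kashiwara's embedding~\cite{Kas}. Given a sequence
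$j_1,j_2,\dots$ containing each node infinitely often, it represents elements of
$B(\La)$ by finitely supported integer sequences $(a_k)$. The operator $e_i$ lowers
by one a coordinate $a_k$ for which
\begin{equation*}
j_k=i,\qquad
\varepsilon_i=a_k+\sum_{l>k}\langle\alpha_{j_l},\alpha_i^\vee\rangle a_l .
\end{equation*}
In setting O all $\langle\alpha_j,\alpha_0^\vee\rangle$ are even. So the number of
$k$ with $j_k=0$ and $a_k$ odd changes by $(-1)^{\varepsilon_0}$ under $e_0$, and
is unchanged by the other $e_i$. Since $\varphi_0-\varepsilon_0$ has constant
parity on $B(\La)$, this number or its negative obeys (iii).
\end{proof}

\begin{remark}
By (iii) the charge is the affine grading. For the relation between this grading
and the energy function see~\cite{Naoi,ST}. The defect plays a role similar to the
extra statistic used for type B in~\cite{CKL}.
\end{remark}

\subsection{Demazure paths}

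\begin{definition}[Demazure paths]
Let $v_1,\dots,v_r$ be words in the nonzero nodes. Starting from
$\PP_{r+1}=B^\circ$, set
\begin{equation*}
\PP_s=\begin{cases}
\F_{v_s}(\bb_{c_s}\otimes\vs\PP_{s+1})&\text{in settings A and C},\\
\F_{v_s}\F_0(\bb_{c_s}\otimes\PP_{s+1})&\text{in setting O}.
\end{cases}
\end{equation*}
Then $\PP(\mathbf c;v_1,\dots,v_r)$ is the set of paths of defect zero in $\PP_1$.
\end{definition}

In settings A and C these are the DARK crystals of~\cite{Bl,BMP}, and the next
lemma follows the method of~\cite{Naoi}. The use of the defect in setting O is the
additional ingredient.

Put $f^*=f(q/y_1,y_2,\dots,y_g)$ and $\zeta=q^{-1/2}y_1$. Define $\tau_c$
by~\eqref{TA} in setting A, and by
\begin{equation}\label{TCO}
\tau_cf=y_1^cf^*\quad\text{in C},\qquad
\tau_cf=q^{(c+m)/2}\,\frac{\zeta^{p_c}f-\zeta^{c+2}f^*}{1-\zeta^2}\quad\text{in O}.
\end{equation}

\begin{lemma}\label{lem_char}
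The set $u_{c_1\La_0}\otimes\PP_1$ is excellent, and
\begin{equation*}
\sum_{P\in\PP(\mathbf c;v_1,\dots,v_r)}q^{\ch(P)}y^{\wt(P)}
=\pi_{v_1}\tau_{c_1}\cdots\pi_{v_r}\tau_{c_r}(\chi_\circ).
\end{equation*}
\end{lemma}

\begin{proof}
The set $u_{\La_0}\otimes B^\circ$ is a union of classical components of highest
weight elements, so it is excellent. We proceed by descending induction on $s$,
writing $c=c_s$ and $u=u_{c\La_0}$. By (D2), $u\otimes\PP_{s+1}$ is excellent.
By~\eqref{perf}, so is $u\otimes\bb_c\otimes\vs\PP_{s+1}$. None of the operators
$f_i$ defining $\PP_s$ acts on the factor $u$; for $i=0$ this is because
$\varepsilon_0(\bb_c)=c$. Hence $u\otimes\PP_s$ is excellent by (D1). In settings A
and C the formula follows from (D1) and lemma~\ref{lem_stat}.

In setting O give each path the additional weight $t^{\df(P)}$, and write $p=p_c$.
Prefixing $\bb_c$ multiplies the generating function by $t^pq^{(c+m)/2}$. Consider
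a $0$-string whose highest element $u\otimes P$ contributes the monomial $x$. Its
length is $N=c-2\wt(P)_1\equiv p\pmod 2$, and the whole string contributes
\begin{equation*}
\hat x=x\sum_{k=0}^N t^{(-1)^p[k\text{ odd}]}\zeta^k .
\end{equation*}
Put $sf=\zeta^cf^*$, so that $s(x\zeta^k)=x\zeta^{N-k}$, and define
\begin{equation*}
\Pi f=\frac{(1+t\zeta)f-\zeta(t+\zeta)sf}{1-\zeta^2}\quad(p=0),\qquad
\Pi f=(1+\zeta/t)\,\frac{f-\zeta\,sf}{1-\zeta^2}\quad(p=1).
\end{equation*}
Summing geometric series gives $\Pi x=\hat x$. We also have $\Pi\hat x=\hat x$. For
$p=0$ this follows from $s\hat x=\hat x$. For $p=1$ it follows from
$\hat x=(1+\zeta/t)x'$, where $x'=x(1+\zeta^2+\dots+\zeta^{N-1})$ satisfies
$sx'=\zeta x'$. By (D1), $\F_0$ therefore acts on the generating function as $\Pi$.

Thus step $s$ applies the operator $\pi_{v_s}q^{(c+m)/2}t^p\Pi$. This is a
polynomial in $t$, and its value at $t=0$ is $\pi_{v_s}\tau_c$.
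\end{proof}

\section{Charge representation of the generalized Kostka polynomials}
\label{sec_main}

Fix a root ideal $\Psi$ of size $n$ and dominant weights $\la,\mu$ of $G$, with
$\la-\mu$ in the root lattice. If $G$ is a spin group, assume that $\mu_n>0$.
Choose an integer $M\ge6$ with $M\equiv2\mu_1\pmod2$, $M>2\mu_1$ and
$M\ge2\la_1$. Put $g=\lfloor M/2\rfloor$ and
\begin{equation}\label{data}
\gamma_i=\tfrac M2-\mu_{n+1-i},\qquad h=\gamma_1,\qquad
\kappa(\la)_a=\tfrac m2+\bigl|\{i:\tfrac M2-|\la_i|\ge a\}\bigr|
\quad(1\le a\le g).
\end{equation}
Then $\gamma$ is a partition with $n$ parts. The hypothesis on $\mu_n$ is used only
through
\begin{equation}\label{hM}
2h\le M\quad\text{for }Sp_{2n},\qquad 2h<M\quad\text{for the spin groups}.
\end{equation}

The first path lives in setting A, with any $\ell\ge\max\{|\gamma|,3\}$. Let
$\Psi^*=\{(n+1-j,n+1-i):(i,j)\in\Psi\}$ and $d_i=d_i(\Psi^*)$, and put
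\begin{equation*}
\TT=\PP\bigl(\gamma;\mathsf w_0,\mathsf u(d_1),\dots,\mathsf u(d_{n-1})\bigr).
\end{equation*}

\begin{definition}[Top paths]
Make $\TT$ a graph by joining $T$ to $e_iT$ for $i\ne0$, and to $e_0T$ if
$\varepsilon_0(T)>h$. A top path is a classically restricted path whose charge is
maximal in its connected component.
\end{definition}

The second path lives in setting C for $Sp_{2n}$, and in setting O for the spin
groups. For $0\le k<h$ define
\begin{equation*}
\mathsf v(k)=\begin{cases}
(k+1,\dots,g-2,\,g,\,g-1,\dots,2,1)&\text{in setting O with $M$ even},\\
(k+1,\dots,g-1,\,g,\,g-1,\dots,2,1)&\text{otherwise},
\end{cases}
\end{equation*}
where the part before $g$ may be empty. Put
\begin{equation*}
\PP_h(\mathbf c)=\PP\bigl(\mathbf c;\mathsf v(k_1),\dots,\mathsf v(k_r)\bigr),
\qquad k_s=\min\{s,h\}-1.
\end{equation*}

In setting O with $M$ even and $m=0$, the exchange of the nodes $g-1$ and $g$
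induces an involution $\iota$ on each $B^c$, fixing $\bb_c$, and hence on paths. It
preserves charge and defect by the uniqueness in lemma~\ref{lem_stat}. It preserves
$\PP_h(\mathbf c)$ because $\F_{g-1}$ and $\F_g$ commute.

\begin{theorem}[Charge representation]\label{thm_main}
Under the assumptions above,
\begin{equation}\label{main}
K^\Psi_{\la\mu}(q)=\sum_T\sum_Pq^{\ch(T)+\ch(P)},
\end{equation}
where $T$ runs over the top paths of $\TT$, and $P$ runs over the classically
restricted paths of weight $\kappa(\la)$ in $\PP_h(\wt(T)^\top)$.

One case needs a modification. If $G=Spin_{2n}$, $\mu\in\mathbb Z^n$ and
$\la_n\ne0$, the inner sum is over $\iota$-orbits of such paths. All orbits are
counted if $\la_n>0$, and only those of size two if $\la_n<0$.
\end{theorem}

\begin{example}
Take $G=Sp_6$, $\Psi=\{(1,2),(1,3)\}$ and $\mu=(2,2,1)$, so that the shapes are
$(2)$ and $(2,1)$. Let $\la=(3,2,2)$ and $M=6$. Then $\gamma=(2,1,1)$, $h=2$ and
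$\kappa(\la)=(2,0,0)$. The top paths are $11\otimes2\otimes1$ and
$11\otimes2\otimes2$, both of charge $1$. Only the first contributes. Its paths $P$
are $11\otimes2\otimes\bar2$ and $11\otimes\bar1\otimes1$, of charges $0$ and $1$.
Hence $K^\Psi_{\la\mu}(q)=q+q^2$. The alternating sum gives $(q+2q^2)-q^2$.
\end{example}

\section{A duality for Catalan functions}
\label{sec_dual}

Let $\theta$ be a skew shape in matrix coordinates, whose row $i$ occupies the
columns $a_i<j\le b_i$. Here $a_i$ and $b_i$ are weakly decreasing. Following Chen
and Haiman~\cite{Chen}, call $\theta$ \emph{skew-linked} if its row lengths
$\rho=(\rho_1,\dots,\rho_l)$ and its column lengths
$\mathbf c=(c_1,\dots,c_r)$ are positive and weakly decreasing. A cell $(i,j)$ is
\emph{inner} if $j\le a_i$. Let $\Psi_\theta$ be the root ideal of pairs of rows
with no common column, and $\Psi'_\theta$ that of pairs of columns with no common
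row.

The next result is an analogue of the duality for rectangles
in~\cite[theorem 7.1]{SW}. A symmetry of this kind is suggested by the conjectures
of~\cite{Chen}. The exchange of contours in the proof is modelled on the
commutation relation of the two Hall--Littlewood vertex operators in~\cite{HMZ}.

\begin{theorem}[Duality]\label{thm_dual}
If $\theta$ is skew-linked and has $d$ inner cells, then
\begin{equation*}
H(\Psi_\theta;\rho;q)=q^d\,\omega H(\Psi'_\theta;\mathbf c;q^{-1}).
\end{equation*}
If $\rho_i\le h$ for all $i$, with equality whenever $a_i>0$, the identity also
holds with $\Psi_h$ in place of $\Psi'_\theta$.
\end{theorem}

\begin{proof}
Let $\Psi'$ be $\Psi'_\theta$ or $\Psi_h$, as the case may be. In both cases
$\Psi'\subseteq\Psi'_\theta$. Let $f$ be a symmetric function of degree
$|\theta|$. Obtain $f[Z-W]$ from it by sending the $k$th power sum to
$\sum_{i\le l}z_i^k-\sum_{j\le r}w_j^k$. Put
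\begin{equation*}
R=f[Z-W]\,\Delta_{\Psi_\theta}(z;q)\,\Delta_{\Psi'}(w;q^{-1})
\prod_{(i,j)\in\theta}\frac1{z_i-w_j}
\prod_{(i,j)\text{ inner}}\frac{z_i-qw_j}{z_i-w_j}.
\end{equation*}
Every shuffle of $z_1,\dots,z_l$ with $w_1,\dots,w_r$ defines a constant term of
$R$, with radii decreasing rapidly along the shuffle. If the $w_j$ come last, we may
set $w_r,\dots,w_1$ to zero in turn, and we get
$\langle H(\Psi_\theta;\rho;q),f\rangle$. If the $z_i$ come last, we get
$q^d\langle H(\Psi';\mathbf c;q^{-1}),\omega f\rangle$, since
$f[-W]=(-1)^{|\theta|}(\omega f)(w)$. So it suffices to show that exchanging two
neighbours $z_i$ and $w_j$ does not change the constant term.

If $j>b_i$, no pole is crossed. Otherwise the change is, up to sign, the constant
term of $u^{-1}R^*$, where $R^*$ is the value of $(z_i-w_j)R$ at $z_i=w_j=u$. We show
that the expansion of $R^*$ contains no positive power of $u$. Put
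\begin{equation*}
I=[(i,j)\text{ inner}],\qquad
\mathrm{leg}=|\{k>i:(k,j)\in\theta\}|,\qquad
\mathrm{arm}=|\{k>j:(i,k)\in\theta\}|.
\end{equation*}
The factor $f[Z-W]$ does not depend on $u$, and the cell $(i,j)$ contributes degree
$I$. The variables smaller than $u$ are the $z_k$ with $k>i$ and the $w_k$ with
$k>j$. They contribute $u^{-\mathrm{leg}-\mathrm{arm}}$ times a power series in
$u^{-1}$.

A larger variable $z_k$, where $k<i$, contributes
\begin{equation*}
\frac{1-u/z_k}{z_k-u}\cdot
\frac{(z_k-qu)^{[j\le a_k]}}{(1-qu/z_k)^{[b_i\le a_k]}}.
\end{equation*}
Since $j\le b_i$, this is a polynomial in $u$. It has degree one if
$j\le a_k<b_i$, and degree zero otherwise. Let $N$ be the number of $k<i$ of the
first kind. Column $b_i$ of $\theta$ meets these $N$ rows, none of which meets column
$j$. It also meets row $i$, and every row $k\le i$ that meets column $j$. Therefore
\begin{equation*}
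c_j\ge c_{b_i}\ge N+I+(c_j-\mathrm{leg}),
\end{equation*}
so that $N\le\mathrm{leg}-I$.

In the same way, the $w_k$ with $k<j$ contribute a polynomial in $u$. Its degree $N'$
is the number of $k<j$ such that $(i,k)$ is inner and $(k,j)\notin\Psi'$. We claim
that $N'\le\mathrm{arm}-I$. For $\Psi'=\Psi'_\theta$ this is the transpose of the
previous inequality. Now let $\Psi'=\Psi_h$. If $a_i=0$, then $N'=I=0$. Otherwise
$b_i=a_i+h$. In that case $N'\le a_i-j+h=\mathrm{arm}$ if $I=0$, and
$N'\le h-1=\mathrm{arm}-1$ if $I=1$.

The degree of $R^*$ in $u$ is thus at most
$I+N+N'-\mathrm{leg}-\mathrm{arm}\le0$.
\end{proof}

\begin{corollary}\label{cor_dem}
In $\ell\ge|\nu|$ variables, $D_{h,\nu}=\omega H(\Psi_h;\nu^\top;q^{-1})$.
\end{corollary}

\begin{proof}
Put $\mathbf c=\nu^\top$ and $t_j=c_j+c_{j+h}+c_{j+2h}+\cdots$. Let column $j$ of
$\theta$ occupy the rows $t_{j+h}<i\le t_j$. Then $b_i=|\{j:t_j\ge i\}|$ and
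$a_i=\max\{b_i-h,0\}$. Hence $\theta$ is skew-linked with $\rho_i=\min\{b_i,h\}$, and
theorem~\ref{thm_dual} gives
\begin{equation}\label{atom}
H(\Psi_\theta;\rho;q)=q^d\,\omega H(\Psi_h;\mathbf c;q^{-1})
=q^d\bigl(s_\nu+O(q^{-1})\bigr).
\end{equation}

Let $k$ be the number of rows of length $h$. The other rows all meet the first
column, so $\Psi_\theta$ has no pair $(i,j)$ with $i>k$. Pad $\rho$ with zeros to
length $\ell$, add to $\Psi_\theta$ the new pairs with $i\le k$, and
apply~\eqref{rot}. For $i>k$ we have $d_i=\ell-i+1$, so $\pi_{\mathsf u(d_i)}$ fixes
all monomials in $y_1,\dots,y_{\ell-i}$. The left side of~\eqref{atom} is therefore
obtained from $y_1^{\rho_{k+1}}y_2^{\rho_{k+2}}\cdots$ by operators $\pi_i$ and
$\tau_h$ only, ending with $\pi_{\mathsf w_0}$.

This monomial represents a dominant weight of level $h$. Up to a power of $q$,
$\tau_h$ is the action of the diagram rotation on characters of level $h$. By (D1),
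\eqref{atom} is thus the character of a single Demazure crystal closed under
$f_1,\dots,f_{\ell-1}$. Comparison with~\eqref{Dnu} completes the proof.
\end{proof}

\section{Proof of theorem~\ref{thm_main}}
\label{sec_proof}

\subsection{Reduction to the ideals $\Psi_h$}

Let $Y$ be the list $y_1^{\pm1},\dots,y_g^{\pm1}$, followed by $1$ if $M$ is odd.
Let $\chi'_\kappa(y)$ be the irreducible character of $\mathfrak{sp}_M$ or
$\mathfrak{so}_M$ of highest weight $\kappa$. For $\mathfrak{so}_{2g}$ and
$\kappa_g\ne0$, include in $\chi'_\kappa$ also the character with $\kappa_g$ replaced
by $-\kappa_g$. The dual Cauchy identities of the classical groups~\cite{Has,Howe}
read
\begin{equation}\label{cauchy}
\chi_\circ\prod_{i=1}^n\Bigl(z_i^{-M/2}\prod_{\xi\in Y}(1+z_i\xi)\Bigr)
=\sum_\la\overline{\chi_\la}\,\chi'_{\kappa(\la)},
\end{equation}
where $\la$ runs over the dominant weights with
$M/2-\la_1\in\mathbb Z_{\ge0}$. The same pairing of groups underlies~\cite{GILL}.

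Combining~\eqref{cauchy} with~\eqref{K} and~\eqref{H} gives
\begin{equation}\label{pair}
\sum_\la K^\Psi_{\la\mu}(q)\,\chi'_{\kappa(\la)}
=\langle H(\Psi^*;\gamma;q),\mathcal K\rangle,
\end{equation}
where
\begin{equation*}
\mathcal K(z)=\chi_\circ\prod_i\prod_{\xi\in Y}(1+z_i\xi)
\prod_i\Bigl(\frac{1-z_i}{1-qz_i}\Bigr)^m
\prod\frac{1-z_iz_j}{1-qz_iz_j}.
\end{equation*}
The last product is over $i\le j$ for $Sp_{2n}$, and over $i<j$ otherwise. Kernels
of this form occur in the stable theory~\cite{SZ}.

The involution $\omega$ exchanges $\prod_{i\le j}(1-xz_iz_j)$ with
$\prod_{i<j}(1-xz_iz_j)$, and $\prod_i(1-xz_i)$ with $\prod_i(1+xz_i)^{-1}$. Hence
$\LL=\omega\mathcal K$ is
\begin{equation*}
\LL(w)=\chi_\circ\prod_j\psi(w_j)\vartheta(w_j)
\prod_{i<j}\frac{1-w_iw_j}{1-qw_iw_j},
\end{equation*}
with
\begin{align*}
\psi(w)&=\frac1{\prod_{\xi\in Y}(1-w\xi)},&\vartheta(w)&=1&&\text{in setting C},\\
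\psi(w)&=\frac{1-w^2}{\prod_{\xi\in Y}(1-w\xi)},&
\vartheta(w)&=\frac1{1-qw^2}\Bigl(\frac{1+qw}{1+w}\Bigr)^m&&\text{in setting O}.
\end{align*}

By~\eqref{rot} and lemma~\ref{lem_char}, $H(\Psi^*;\gamma;q)$ is the generating
function of $\TT$ in $\ell$ variables. The connected components of $\TT$ are Demazure
crystals of level $h$, closed under $f_1,\dots,f_{\ell-1}$. By~\eqref{Dnu}, each has
exactly one top path $T$ and contributes $q^{\ch(T)}D_{h,\wt(T)}$. Since
$\ell\ge|\gamma|$, corollary~\ref{cor_dem} turns this into an identity of symmetric
functions. Inserting it into~\eqref{pair} yields
\begin{equation}\label{red}
\sum_\la K^\Psi_{\la\mu}(q)\,\chi'_{\kappa(\la)}
=\sum_Tq^{\ch(T)}F(\wt(T)^\top),\qquad
F(\mathbf c)=\langle H(\Psi_h;\mathbf c;q^{-1}),\LL\rangle .
\end{equation}

\subsection{Evaluation of the constant term}

We evaluate $F(\mathbf c)$ one variable at a time. From now on $\pi_1,\dots,\pi_g$
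are the Demazure operators of $\mathfrak{sp}_M$ or $\mathfrak{so}_M$. A function of
$y$ is called invariant if it is fixed by the Weyl group. Put
\begin{equation*}
\psi_k(w)=\psi(w)\prod_{a=1}^k(1-w/y_a).
\end{equation*}

\begin{lemma}\label{lem_gysin}
Let $0\le k<h$, and let $A$ be a rational function of one variable, with invariant
coefficients, which is regular at $y_1$. Let $E(y_1,y_2,\dots)$ be a polynomial in
$y_1^{-1},\dots,y_k^{-1}$ whose degree in $y_a^{-1}$ is at most $h-1-a$. Then
\begin{equation*}
\pi_{\mathsf v(k)}\bigl(A(y_1)E(y_2,y_3,\dots)\bigr)
=-E(y_1,y_2,\dots)\sum_{\xi=y_a^{\pm1}}
\Res_{w=1/\xi}A(1/w)\psi_k(w)\frac{dw}w .
\end{equation*}
\end{lemma}

The proof is given in appendix~\ref{sec_app}.

\begin{lemma}\label{lem_op}
For every partition $\mathbf c$,
\begin{equation*}
F(\mathbf c)=\pi_{\mathsf v(k_1)}\tau_{c_1}\cdots
\pi_{\mathsf v(k_r)}\tau_{c_r}(\chi_\circ).
\end{equation*}
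\end{lemma}

\begin{proof}
For $1\le s\le r+1$ put $\LL_s=\LL(w_s,\dots,w_r)$ and
\begin{equation*}
X_s=\Delta_{\Psi_h}(w_s,\dots,w_r;q^{-1})\prod_{j\ge s}w_j^{-c_j},\qquad
E_s=\prod_{j\ge s}\ \prod_{a=1}^{\min\{s,\,h+s-j\}-1}(1-w_j/y_a).
\end{equation*}
Let $F_s=\CT(X_s\LL_sE_s)$. Then $F_1=F(\mathbf c)$ and $F_{r+1}=\chi_\circ$. Fix
$s\le r$ and write $c=c_s$, $k=k_s$ and $w=w_s$. We have to show that
\begin{equation}\label{step}
F_s=\pi_{\mathsf v(k)}\tau_cF_{s+1}.
\end{equation}

Let $E$ be the product of the factors of $E_s$ with $j>s$. It satisfies the
hypothesis of lemma~\ref{lem_gysin}, and
\begin{equation*}
E_{s+1}=E(y_2,y_3,\dots)\prod_{s<j<s+h}(1-w_j/y_1).
\end{equation*}
Define
\begin{equation*}
A(\xi)=\xi^c\,\vartheta(1/\xi)\,\LL_{s+1}\prod_{j>s}
\frac{(1-w_j\xi)(1-w_j/\xi)}{(1-w_j\xi/q)^{[j\ge s+h]}(1-qw_j/\xi)} .
\end{equation*}
Put $A'=0$ in setting C, and in setting O put
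\begin{equation*}
A'(\xi)=q^{(c+m)/2}\,\frac{(q^{1/2}/\xi)^{2-p_c}}{1-q/\xi^2}\,
\LL_{s+1}\prod_{s<j<s+h}(1-w_j/\xi).
\end{equation*}
Since $q^{m/2}\chi_\circ^*=\chi_\circ\bigl((y_1+q)/(y_1+1)\bigr)^m$, direct
substitution in~\eqref{TCO} gives
\begin{align}
X_s\LL_sE_s&=X_{s+1}\,E\,A(1/w)\,\psi_k(w),\label{i1}\\
\tau_c(\LL_{s+1}E_{s+1})&=(A-A')(y_1)\,E(y_2,y_3,\dots).\label{i2}
\end{align}

The function $A'(1/w)\psi_k(w)$ is regular inside the $w$-contour and vanishes at
$w=0$. So we may replace $A$ by $A-A'$ in~\eqref{i1} without changing the constant
term. We now expand the $w$-contour to infinity and examine
$J(w)=(A-A')(1/w)\,\psi_k(w)$.

\emph{Infinity.} We have $\vartheta\psi_k=O(w^{k-M})$, so that
$A(1/w)\psi_k(w)\to0$. In setting O we also have $A'(1/w)\psi_k(w)=O(w^{2h-M})$,
which tends to zero by~\eqref{hM}. Hence infinity does not contribute.

\emph{The poles of $\vartheta$.} These occur in setting O only. A pole at $w=-1$ is
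cancelled by a zero of $\psi$. At $\xi=\pm q^{1/2}$, both $(1-q/\xi^2)A(\xi)$ and
$(1-q/\xi^2)A'(\xi)$ equal $\xi^{c+m}\LL_{s+1}\prod_{s<j<s+h}(1-w_j/\xi)$. So $J$ is
regular at $w=\pm q^{-1/2}$.

\emph{The poles $w=1/(qw_j)$, $j>s$.} Regard the residue of $X_{s+1}EJ\,dw/w$ as a
function of $w_j$. Up to a factor regular in the disc bounded by the $w_j$-contour,
it equals
\begin{equation*}
w_j^{\,c-c_j+M-k}\prod_{i>j}
\frac{1-w_i/(qw_j)}{1-w_i/w_j}\cdot
\frac{1-w_i/w_j}{(1-w_i/(qw_j))^{[i\ge j+h]}}
=w_j^{\,c-c_j+M-k}\prod_{j<i<j+h}\Bigl(1-\frac{w_i}{qw_j}\Bigr).
\end{equation*}
The first fraction comes from $A$ and the second from $X_{s+1}$. As $c\ge c_j$ and
$k\le h-1$, the result is a polynomial in $w_j$ divisible by $w_j^{M-2h+2}$. Its
constant term in $w_j$ vanishes by~\eqref{hM}.

Only the poles $w=y_a^{\pm1}$ remain. By lemma~\ref{lem_gysin} and~\eqref{i2}, they
contribute $X_{s+1}\pi_{\mathsf v(k)}\tau_c(\LL_{s+1}E_{s+1})$. Taking the constant
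term in $w_{s+1},\dots,w_r$ gives~\eqref{step}.
\end{proof}

\subsection{Completion of the proof}

By lemmas~\ref{lem_char} and~\ref{lem_op}, $F(\mathbf c)$ is the generating function
of $\PP_h(\mathbf c)$. Let $i\ne0$. The defect is constant on $i$-strings, so by (D1)
the generating function of $\F_i\PP_h(\mathbf c)$ is $\pi_iF(\mathbf c)$. This equals
$F(\mathbf c)$, because $F(\mathbf c)$ is invariant. Hence $\PP_h(\mathbf c)$ is a
union of classical components, and the multiplicity of an irreducible character in
$F(\mathbf c)$ is the sum of $q^{\ch(P)}$ over the classically restricted paths of its
highest weight.

By~\eqref{red}, the unmodified right side of~\eqref{main} is therefore the sum of
$K^\Psi_{\la'\mu}(q)$ over all $\la'$ with $\kappa(\la')=\kappa(\la)$. This forces
$\la'=\la$, unless $G=Spin_{2n}$ and $\la_n\ne0$. In that case
$\la^-=(\la_1,\dots,\la_{n-1},-\la_n)$ occurs as well. If $\mu$ is half-integral, then
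$\la^--\mu$ is not in the root lattice and the extra term vanishes.

It remains to separate $\la$ from $\la^-$ when $G=Spin_{2n}$, $M=2g$ and $\la_n>0$.
Replace the entries $y_g,y_g^{-1}$ of $Y$ by $1,-1$. Write $sp_\kappa$ for a symplectic
character. By Weyl's formula,
\begin{equation*}
\chi_\la-\chi_{\la^-}=sp_{\la-(1^n)}(z)\prod_i(z_i-z_i^{-1}).
\end{equation*}
Together with the symplectic case of~\eqref{cauchy} in rank $g-1$, this shows that
the left side of~\eqref{red} is replaced by
\begin{equation*}
\sum_{\la_n>0}\bigl(K^\Psi_{\la\mu}(q)-K^\Psi_{\la^-\mu}(q)\bigr)\,
sp_{\kappa(\la)}(y_1,\dots,y_{g-1}).
\end{equation*}
Now $\psi$ is the function belonging to $\mathfrak{sp}_{2g-2}$, it still has degree
$2-M$, and $h\le g-1$. So the proofs of lemmas~\ref{lem_gysin} and~\ref{lem_op} apply
unchanged, with $\pi_g\pi_{g-1}$ replaced by the Demazure operator $\tilde\pi$ of the
root $2\epsilon_{g-1}$.

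We claim that the resulting function generates the $\iota$-fixed paths of
$\PP_h(\mathbf c)$. To see this, follow the proof of lemma~\ref{lem_char} and count
fixed paths only. For $i\le g-2$, an $i$-string is either fixed pointwise or has no
fixed element, so these steps are as before. The operators $f_{g-1}$ and $f_g$
commute, so their connected components are rectangular grids. A grid with a fixed
element is a square, and its fixed elements form the diagonal. By (D1), an excellent
set that meets the square contains its highest element. If it contains another
diagonal element, it contains the whole square. Hence $\F_g\F_{g-1}$ acts on the
generating function of fixed paths as $\tilde\pi$, which proves the claim.

The same argument applies to a reduced word of the longest element in which $g-1$ and
$g$ occur in adjacent pairs. It shows that the fixed elements of an $\iota$-stable
classical component of highest weight $\kappa$ have character $sp_\kappa$. Thus
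$K^\Psi_{\la\mu}-K^\Psi_{\la^-\mu}$ is the sum~\eqref{main} over the fixed $P$, while
$K^\Psi_{\la\mu}+K^\Psi_{\la^-\mu}$ is the sum over all $P$. Half their sum counts all
orbits, and half their difference counts the orbits of size two. \qed

\section{Discussion}
\label{sec_dis}

One would like a formula such as~\eqref{main} for every parabolic subgroup and every
dominant weight of a classical group. Theorem~\ref{thm_main} falls short of this in
two respects.

The first is the condition $\mu_n>0$ for the spin groups. For $\mu_n=0$ the
reduction~\eqref{red} still holds, but $2h=M$, and lemma~\ref{lem_op} breaks down in
two places. The term $A'$ can contribute at infinity. Moreover, $\psi_{g-1}$ is
produced by the operator $(\pi_{g-1}+\pi_g-1)\pi_{g-2}\cdots\pi_1$, which is not a
product of Demazure operators. We expect $\PP_h(\mathbf c)$ to be replaced by a union
of sets of Demazure paths, but we have not proved this. The case $\mu_n<0$ is not
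covered either.

The second is that $R_\Psi$ contains all positive roots outside $GL_n$. This excludes
Levi subgroups with a symplectic or orthogonal factor.

It would also be useful to have a bijective proof of theorem~\ref{thm_dual}. It might
allow one to merge the paths $T$ and $P$ into a single tableau, as in~\cite{SW}.

\appendix
\section{Proof of lemma~\ref{lem_gysin}}
\label{sec_app}

Suppose first that $E=1$. If $\xi$ is a monomial whose weight pairs to $1$ with
$\alpha_i^\vee$, then
\begin{equation*}
\pi_i\frac1{1-w\xi}=\frac1{(1-w\xi)(1-w\,s_i\xi)}.
\end{equation*}
At the end of the Dynkin diagrams of $\mathfrak{so}_{2g+1}$ and
$\mathfrak{so}_{2g}$ one has, respectively,
\begin{equation*}
\pi_g\frac1{1-wy_g}=\frac{1+w}{(1-wy_g)(1-w/y_g)},\qquad
\pi_g\pi_{g-1}\frac1{1-wy_{g-1}}
=\frac{1-w^2}{\prod_{a=g-1}^g(1-wy_a)(1-w/y_a)} .
\end{equation*}
Applying these along $\mathsf v(k)$ gives
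$\pi_{\mathsf v(k)}(1-wy_1)^{-1}=\psi_k(w)$. Since $\psi_k$ vanishes at infinity, the
residue theorem proves the lemma for $A(\xi)=\xi^j$, $j\ge0$. A general $A$ agrees at
all points $y_a^{\pm1}$ with a polynomial over the field of invariants, because these
points are the conjugates of $y_1$ over that field. As the poles of $\psi_k$ are
simple, this settles the case $E=1$.

The first $h-1$ operators applied in $\pi_{\mathsf v(k)}$ are $\pi_1,\dots,\pi_{h-1}$,
and the remaining ones commute with multiplication by $y_1,\dots,y_k$. It is therefore
enough to prove that
\begin{equation}\label{stair}
\pi_{h-1}\cdots\pi_1\bigl(A(y_1)E(y_2,y_3,\dots)\bigr)
=E(y_1,y_2,\dots)\,\pi_{h-1}\cdots\pi_1A(y_1).
\end{equation}
Put $A_i=\pi_{i-1}\cdots\pi_1A(y_1)$ and
$E^{(i)}=E(y_1,\dots,y_{i-1},y_{i+1},\dots)$. Then $E^{(i+1)}=s_iE^{(i)}$, and
\begin{equation*}
\pi_i(A_iE^{(i)})=A_{i+1}E^{(i+1)}
+A_i\,y_i\frac{E^{(i)}-s_iE^{(i)}}{y_i-y_{i+1}} .
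\end{equation*}
Equation~\eqref{stair} follows if the last term is annihilated by
$\pi_{h-1}\cdots\pi_{i+1}$. These operators commute with multiplication by $A_i$.

Call a monomial $\prod_by_b^{-j_b}$ \emph{$a$-small} if $1\le j_a\le h-a$ and
$0\le j_b\le h-b$ for $a<b\le h$. Since
\begin{equation*}
y_i\frac{y_{i+1}^{-j}-y_i^{-j}}{y_i-y_{i+1}}=\sum_{l=1}^jy_i^{\,l-j}y_{i+1}^{-l},
\end{equation*}
the factor multiplying $A_i$ in the last term is a combination of $(i+1)$-small
monomials.

Now apply $\pi_a$ to an $a$-small monomial. If $j_a\le j_{a+1}$, the exponents of
$y_{a+1}^{-1}$ in the result lie in $[j_a,j_{a+1}]$. If $j_a>j_{a+1}$, they lie in
$[j_{a+1}+1,j_a-1]$. In both cases the result is a combination of $(a+1)$-small
monomials. There are no $h$-small monomials, so~\eqref{stair} holds. \qed

\end{document}
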